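\documentclass[a4paper,11pt]{article}

\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{stmaryrd}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CA}{\mathcal{A}_{\square}}
\newcommand{\Th}{\mathcal{T}}
\newcommand{\Ren}{\mathbf{Ren}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Ty}{\mathsf{Ty}}
\newcommand{\Tm}{\mathsf{Tm}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\var}{\mathsf{var}}
\newcommand{\intv}{\mathsf{int}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\sem}[1]{\llbracket #1 \rrbracket}
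\newcommand{\pair}[1]{\langle #1 \rangle}
\newcommand{\defemph}[1]{\textbf{#1}}

\title{Relative induction principles\\ from uniqueness of environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We give an elementary proof of the relative induction principles of Bocquet, Kaposi and Sattler.
  The principle relative to a functor $F : \CC \to \CS$ into the syntax requires a natural choice of an environment at every object of $\CC$.
  Its earlier proofs pass through an auxiliary category, to which the universal property of $\CC$ is applied.
  We observe that the computation rule for variables already determines the environment, and that the proof of its uniqueness also proves its naturality.
  This takes one induction on the length of a context.
  It covers the four original principles at once, with their computation rules.
  Since it never inspects the morphisms of $\CC$, it also gives a principle relative to the category of weakenings.
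\end{abstract}

\section{Introduction}\label{sec:introduction}

\paragraph*{Induction principles}

The syntax $\CS$ of a type theory is an initial model, so anything defined by induction on it is stable under all substitutions.
The conclusions of metatheorems are usually less stable: normal forms, for instance, are preserved by renamings but not by arbitrary substitutions.
Bocquet, Kaposi and Sattler~\cite{BKS21} account for this by induction \emph{relative} to a functor $F : \CC \to \CS$.
The motives and methods live in presheaves over $\CC$ and do not mention contexts.
The output, called a \emph{relative section}, acts on types and terms, naturally in $\CC$.
Their main result is that relative sections exist for the following four categories, given a method for the variables of $\CC$.
\begin{center}
  \begin{tabular}{lll}
    Category $\CC$ & Sorts of variables & Intended use \\ \hline
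    $\{\diamond\}$ (the empty context) & none & canonicity \\
    $\Ren$ (renamings) & terms & normalization \\
    $\square$ (cubes) & interval & cubical canonicity \\
    $\CA$ (cubical atomic contexts) & terms and interval & cubical normalization
  \end{tabular}
\end{center}
A relative section has two parts.
The first evaluates syntax in environments.
The second chooses, naturally in $\Gamma : \CC$, an environment $\alpha_\Gamma$ for the context $F\Gamma$.

\paragraph*{Categorical gluing}

The first part comes from a glued model.
In~\cite{BKS21} this model is constructed in Multimodal Type Theory, by transporting the motives and methods along a right Kan extension and proving several representability results.
It can also be written down pointwise, and we do so.
This description is known: it follows Coquand's normalization model~\cite{Coquand19}, and is the external form of the sconing construction of~\cite{BKS23}.
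See also~\cite{AK17,KHS19}.

\paragraph*{Inserters and categories of sections}

The second part is what distinguishes relative induction from ordinary induction.
In~\cite{BKS21} the candidates for $\alpha_\Gamma$ are organized into a category, the displayed inserter.
A general theorem lifts locally representable presheaves to inserters.
For each of the four choices of $\CC$, the inserter is then equipped with the structure for which $\CC$ is biinitial.

The closest earlier simplification is by the same authors~\cite{BKS23}.
It removes the modalities and works with first-order models internal to presheaf categories, related by operations of contextualization, restriction and externalization.
The role of the inserter is played there by a category of sections of an internal displayed model.
Bocquet's thesis~\cite{Bocquet25}, for which we rely on the account in~\cite{SS26}, develops the internal approach for arbitrary second-order theories.
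These later works phrase their results in terms of internal models; we keep to the statements of~\cite{BKS21}.

\paragraph*{Identity environments}

In normalization by evaluation, $\alpha_\Gamma$ is the identity environment.
It is built by recursion on $\Gamma$, one variable at a time~\cite{AHS95,Fiore02,AK17,Coquand19,SA21}, for a category of renamings that is presented explicitly.
The value of a variable in that environment is computed when proving stability of normalization~\cite{AK17}.
We borrow both the recursion and this equation for variables, but we use the equation as a \emph{specification} of $\alpha_\Gamma$.
An environment is determined by its values at variables, so any two environments that meet the specification are equal.
The same comparison can be made along any morphism of $\CC$ in place of the identity, and then it says that $\alpha$ is natural.

\paragraph*{Contributions}

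Our contribution is this proof of the second part (Lemma~\ref{lem:main}).
It applies whenever each object of $\CC$ is a finite list of variables, and it needs neither context extensions in $\CC$ nor a description of the morphisms of $\CC$.
We obtain a single induction principle, with a uniqueness clause (Theorem~\ref{thm:main}).
The four principles of~\cite{BKS21} are instances of it (Corollary~\ref{cor:four}), and so is a principle relative to weakenings (Section~\ref{sec:weakenings}).

The proof uses no modalities, Kan extensions or internal first-order models, and it lifts no structure to an inserter or to a category of sections.
Biinitiality of the four categories serves only to check that their objects are lists of variables, a fact that does not involve the motives and methods.
This check and the verification of the glued model are given in full in Appendix~\ref{sec:proofs}.
Beyond the basic semantics of type theory in presheaves, we assume only the ordinary induction principle of the syntax.

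\section{Presheaves and models of type theory}\label{sec:models}

\begin{itemize}
  \item The metatheory is constructive and extensional, with universes and quotient inductive-inductive types.
  \item If $x$ is an element of a presheaf at stage $\Gamma$, its restriction along $\rho : \Theta \to \Gamma$ is written $x[\rho]$.
        An element $f$ of a presheaf of functions can be applied to an argument at the same stage, and $(f\,x)[\rho] = f[\rho]\,(x[\rho])$.
  \item Let $R$ be a presheaf on the slice over an object $\Delta'$.
        A \defemph{context extension} of $\Delta'$ by $R$ is a map $\pi : \Delta \to \Delta'$ with an element $z$ of $R[\pi]$, such that $\gamma \mapsto (\pi\gamma, z[\gamma])$ is a bijection from maps $\Xi \to \Delta$ to pairs of a map $\sigma : \Xi \to \Delta'$ and an element $a$ of $R[\sigma]$, for all $\Xi$.
        We write $\pair{\sigma,a}$ for the inverse.
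        A dependent presheaf is \defemph{locally representable} if each of its instances $R$ has a chosen extension $\Delta'.R$.
\end{itemize}

\subsection{Sorts and derived sorts}

The type formers of cubical type theory are left open in~\cite{BKS21}, so we work with an arbitrary second-order signature $\Th$~\cite{Uemura23,KX24}.
This is a list of declarations of sorts $K(u)$, of operations $o(u) : K(t)$ and of equations $t_1 = t_2$.
Each declaration depends on a telescope of arguments $u : \Phi$, and possibly on external parameters such as universe levels.
Some sorts are marked as \emph{representable}.
The entries of $\Phi$ are \emph{derived sorts} $[X]K(t)$, that is, dependent products of a sort $K(t)$ over a possibly empty telescope $X$ of representable sorts.
The terms $t$ are built from variables and earlier operations by abstraction and application.

For example, the theory of $\Pi$-types and booleans has a sort $\Ty$, a representable sort $\Tm(A)$ for $A : \Ty$, and operations such as $\Pi(A,B) : \Ty$ for $B : [\Tm(A)]\Ty$.
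A cubical type theory also has a representable sort $\II$ with $0,1 : \II$, and any further declarations.
Equational premises, such as boundary conditions, are expressed by declaring a sort of equality proofs with reflexivity, equality reflection and uniqueness of proofs.

A \defemph{model} of $\Th$ is a category with a terminal object $\diamond$ and an interpretation of $\Th$ in its presheaves, where the representable sorts are locally representable.
An element of $[X]K(t)$ over $\Delta$ is then an element of $K(t)$ over $\Delta.X$~\cite{Hofmann99}.
We write $\CS$ for the initial model.
A \emph{representable sort over $\Delta$} is an instance $R = K(u)$, with $K$ representable and $u$ a tuple of arguments over $\Delta$.

\subsection{Displayed models}

Fix a functor $F : \CC \to \CS$.
Every presheaf $Z$ on $\CS$ restricts to a presheaf $F^*Z$ on $\CC$, whose elements at stage $\Gamma$ are those of $Z$ over $F\Gamma$.
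In the internal language of presheaves on $\CC$, syntactic variables such as $u$, $k$, $A$ and $a$ range over these restrictions.
We usually omit a syntactic argument when its displayed counterpart is given.

\begin{definition}[\cite{BKS21}]
  A \defemph{displayed model without context extensions} $\CS^\bullet$ over $F$ consists of the following global data in presheaves on $\CC$:
  \begin{alignat*}{3}
    & K^\bullet && : \forall u\ (u^\bullet : \Phi^\bullet(u))\ (k : F^*K(u)) \to \Set && \qquad\text{for each sort $K(u)$,} \\
    & o^\bullet && : \forall u\ (u^\bullet : \Phi^\bullet(u)) \to K^\bullet(t^\bullet, o(u)) && \qquad\text{for each operation $o(u) : K(t)$,}
  \end{alignat*}
  such that $t_1^\bullet = t_2^\bullet$ for each equation $t_1 = t_2$.
  Here $t^\bullet$ is obtained by putting a bullet on every variable and operation of $t$.
  Telescopes are translated entry by entry, and derived sorts by
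  \[ ([X]K(t))^\bullet(f) \triangleq \forall x\ (x^\bullet : X^\bullet(x)) \to K^\bullet(t^\bullet, f\,x). \]
\end{definition}

Thus we have motives $\Ty^\bullet(A)$ and $\Tm^\bullet(A^\bullet,a)$, and methods such as
\[ \Pi^\bullet : (A^\bullet : \Ty^\bullet(A))\ \big(B^\bullet : \forall a \to \Tm^\bullet(A^\bullet,a) \to \Ty^\bullet(B\,a)\big) \to \Ty^\bullet(\Pi(A,B)). \]

Such a structure $\CS^\dagger$ over a functor $G : \CP \to \CS$ is a \defemph{displayed model with context extensions} if $\CP$ has a terminal object over $\diamond$ and, for each representable sort, the pairs $(a,a^\dagger)$ of an element and a displayed element over it are locally representable, by extensions lying over those of $\CS$.
This is a displayed algebra for the quotient inductive-inductive type $\CS$.
The \emph{ordinary induction principle}~\cite{KKA19,KK20} states that it has a \defemph{section}: a functor $S_0 : \CS \to \CP$ with $G S_0 = \id$, together with a displayed element over every element of every sort, such that substitution, the operations, the terminal object and the context extensions are preserved.

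\section{Environments and relative sections}\label{sec:environments}

We fix a displayed model without context extensions $\CS^\bullet$ over $F : \CC \to \CS$.

\subsection{Evaluation}

\begin{construction}\label{con:glue}
  We construct a \defemph{factorization} of $\CS^\bullet$ in the sense of~\cite{BKS21}: functors $Y : \CC \to \CP$ and $G : \CP \to \CS$ with $GY = F$, and a displayed model with context extensions $\CS^\dagger$ over $G$, such that $Y$ is fully faithful and acts bijectively on displayed elements, preserving the operations.

  An object of $\CP$ over $\Delta : \CS$ is a dependent presheaf $E$ on $\CC$ over $\CS(F-,\Delta)$, valued in a fixed universe that contains $\CC$, $\CS$ and the motives.
  We write $e : E$ for an element of its total presheaf, $|e|$ for the substitution that $e$ lies over, and $k[e]$ for $k[|e|]$.
  A morphism $(\Delta,E) \to (\Delta',E')$ over $\sigma : \Delta \to \Delta'$ is a natural map $s : E \to E'$ with $|s\,e| = \sigma \circ |e|$.
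  We put $Y\Gamma \triangleq (F\Gamma, \CC(-,\Gamma))$, with $|\rho| \triangleq F\rho$.

  Over $(\Delta,E)$, a displayed element over $k : K(u)$ is a global function
  \[ k^\dagger : (e : E) \to K^\bullet(u^\dagger e, k[e]). \]
  Substitution is precomposition.
  The extension by a representable sort $R = K(u)$, with displayed arguments $u^\dagger$, is $\Delta.R$ with the presheaf of triples
  \begin{equation}\label{eq:triples}
    (e : E) \times (a : F^*K(u[e])) \times K^\bullet(u^\dagger e, a),
    \qquad |(e,a,a^\bullet)| \triangleq \pair{|e|,a}.
  \end{equation}
  The operations are $o^\dagger(u^\dagger)\,e \triangleq o^\bullet(u^\dagger e)$, where arguments that bind variables are curried.
  For example,
  \[ \Pi^\dagger(A^\dagger,B^\dagger)\,e = \Pi^\bullet\big(A^\dagger e,\ \lambda a\,a^\bullet \mapsto B^\dagger(e,a,a^\bullet)\big). \]
  The required properties are verified in Appendix~\ref{sec:proof-glue}.
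\end{construction}

By ordinary induction, $\CS^\dagger$ has a section $S_0$, which we now fix and write as $\sem{-}$.
A context $\Delta$ gets a presheaf $\sem{\Delta}$ on $\CC$, whose elements we call \defemph{environments} for $\Delta$.
A substitution $\sigma$ gets a natural map $\sem{\sigma}$ between environments.
An element $k$ of a sort $R = K(u)$ gets a value $\sem{k}e : R^\bullet_e(k[e])$, natural in $e$, where $R^\bullet_e$ abbreviates $K^\bullet(\sem{u}e,-)$.
The laws of a section give the following.
\begin{enumerate}[label=(E\arabic*)]
  \item\label{E1} $\sem{-}$ is functorial on substitutions, and $\sem{k[\sigma]}e = \sem{k}(\sem{\sigma}e)$.
  \item\label{E2} A terminal context has exactly one environment at each stage.
        If $(\pi : \Delta \to \Delta', z)$ is a context extension by $R$ and $\gamma : F\Theta \to \Delta$, then
        \[ e \mapsto (\sem{\pi}e,\ \sem{z}e) \]
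        is a bijection from the environments over $\gamma$ to the pairs of an environment $e'$ over $\pi\gamma$ and an element of $R^\bullet_{e'}(z[\gamma])$.
  \item\label{E3} $\sem{t(u)}e = t^\bullet(\sem{u}e)$ for every operation $t$, and more generally every term $t$ of the signature.
\end{enumerate}
For the chosen extensions, \ref{E2} is \eqref{eq:triples}, and every other extension is isomorphic to a chosen one.
Property~\ref{E3} holds because terms are interpreted pointwise in $\CS^\dagger$; see~\eqref{eq:pointwise}.
We use nothing else about $S_0$.%
\footnote{In particular, $\CS$ may be any biinitial model and $S_0$ any section up to isomorphism, as in~\cite{BKS21}.
Reindexing the environments along the isomorphism $GS_0 \cong \id$ makes it an identity, and \ref{E1}--\ref{E3} only need the terminal object and the extensions to be preserved up to isomorphism.}

\subsection{Relative sections}

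\begin{definition}[\cite{BKS21}]
  A \defemph{relative section} $S_\alpha$ of $\CS^\bullet$ is a section $S_0$ of $\CS^\dagger$ together with a natural transformation $\alpha : Y \Rightarrow S_0 F$ such that $G\alpha = \id_F$.
\end{definition}

Call $e$ a \defemph{diagonal environment} of $\Gamma : \CC$ if it is an environment for $F\Gamma$ at stage $\Gamma$ with $|e| = \id$.
Given $\rho : \Theta \to \Gamma$ and diagonal environments $d$ of $\Theta$ and $e$ of $\Gamma$, write
\[ \rho : d \to e \qquad\text{when}\qquad \sem{F\rho}d = e[\rho]. \]
By the Yoneda lemma, $\alpha$ amounts to a diagonal environment $\alpha_\Gamma$ of each $\Gamma$, such that $\rho : \alpha_\Theta \to \alpha_\Gamma$ for every $\rho : \Theta \to \Gamma$.

From \ref{E1} and the naturality of $\sem{k}$ we get
\begin{equation}\label{eq:restrict}
  (\sem{k}e)[\rho] = \sem{k[F\rho]}d \qquad\text{whenever } \rho : d \to e.
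\end{equation}
The action of a relative section on an element $k$ of a derived sort over $F\Gamma$ is $S_\alpha(k) \triangleq \sem{k}\alpha_\Gamma$.
It is natural in $\Gamma$ by~\eqref{eq:restrict}.
By \ref{E3} it satisfies all computation rules $S_\alpha(t(u)) = t^\bullet(S_\alpha(u))$, including those under binders.
So it only remains to find $\alpha$.

\section{Relative induction principles}\label{sec:principles}

\begin{definition}
  A \defemph{system of variables} on $F$ consists of a presheaf $\Var(R)$ on $\CC$, dependent on the representable sorts $R$, a natural map $\var : \Var(R) \to F^*R$, and a set of global variables called \defemph{constants}.
\end{definition}

Thus a variable $x$ of $\Gamma$ has a sort $R$ over $F\Gamma$, its restriction $x[\rho]$ has sort $R[F\rho]$, and $\var(x[\rho]) = (\var\,x)[F\rho]$.
A constant $c$ is present at every stage, with $c[\rho] = c$.
In our examples the only constants are the endpoints of the interval.

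\begin{definition}
  We define inductively when an object $\Gamma$ \defemph{lists} a set of its variables.
  \begin{itemize}
    \item If $F\Gamma$ is terminal, then $\Gamma$ lists the set of constants.
    \item Let $p : \Gamma \to \Gamma'$ be a morphism and $q$ a variable of $\Gamma$ of sort $R[Fp]$, such that $(Fp, \var\,q)$ is a context extension of $F\Gamma'$ by $R$ in $\CS$.
          If $\Gamma'$ lists $V$, then $\Gamma$ lists $V[p] \cup \{q\}$.
  \end{itemize}
  The system is \defemph{listable} if every object lists the set of all its variables.
\end{definition}

\begin{definition}\label{def:method}
  A \defemph{method for variables} $v$ assigns, to each diagonal environment $e$ of an object $\Gamma$ and each representable sort $R$ over $F\Gamma$, an element
  \[ v(e,R) : (x : \Var(R)) \to R^\bullet_e(\var\,x) \]
  of the presheaf of functions at stage $\Gamma$, such that
  \begin{enumerate}[label=(V\arabic*)]
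    \item\label{V1} $v(e,R)[\rho] = v(d,R[F\rho])$ whenever $\rho : d \to e$;
    \item\label{V2} $v(e,R)\,c = \sem{\var\,c}e$ for every constant $c$ of sort $R$.
  \end{enumerate}
  We say that $e$ \defemph{solves} a variable $x$ of $\Gamma$ of sort $R$ if
  \begin{equation}\label{eq:star}
    \sem{\var\,x}e = v(e,R)\,x. \tag{$*$}
  \end{equation}
  A \defemph{solution} at $\Gamma$ is a diagonal environment that solves every variable of $\Gamma$.
\end{definition}

In a normalization proof, $v(e,\Tm(A))$ is the reflection map of the displayed type $\sem{A}e$, applied to variables.
We allow $v$ to depend on $e$ in any way that respects \ref{V1}, because the hypotheses of~\cite{BKS21} do.

\begin{lemma}\label{lem:main}
  Let $v$ be a method for variables.
  If $\Gamma$ lists $V$, then $\Gamma$ has a diagonal environment $e$ such that
  \begin{enumerate}[label=(\alph*)]
    \item\label{a} $e$ solves every variable in $V$;
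    \item\label{b} for every morphism $\rho : \Theta \to \Gamma$ and every solution $d$ at $\Theta$, we have $\rho : d \to e$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  By induction on the listing.
  If $F\Gamma$ is terminal, it has exactly one environment at each stage.
  This gives $e$ and \ref{b}, and \ref{a} is \ref{V2}.

  Otherwise we have $p : \Gamma \to \Gamma'$, $R$ and $q$ with $V = V'[p] \cup \{q\}$, and the induction hypothesis gives $e'$ for $\Gamma'$ and $V'$.
  By \ref{E2} there is a diagonal environment $e$ of $\Gamma$ with
  \begin{equation}\label{eq:step}
    \sem{Fp}e = e'[p] \qquad\text{and}\qquad \sem{\var\,q}e = v(e',R)[p]\ q.
  \end{equation}

  \emph{Proof of \ref{a}.}
  The first equation says that $p : e \to e'$.
  Hence $v(e',R)[p] = v(e,R[Fp])$ by \ref{V1}, and the second equation says that $e$ solves $q$.
  For $x \in V'$, restrict the equation \eqref{eq:star} for $e'$ and $x$ along $p$.
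  By \eqref{eq:restrict} and \ref{V1}, the result is \eqref{eq:star} for $e$ and $x[p]$.

  \emph{Proof of \ref{b}.}
  The environments $\sem{F\rho}d$ and $e[\rho]$ both lie over $F\rho$.
  By \ref{E2} it suffices to compare their images under $\sem{Fp}$ and $\sem{\var\,q}$.
  The induction hypothesis gives $p\rho : d \to e'$, so
  \[ \sem{Fp}(\sem{F\rho}d) = \sem{F(p\rho)}d = e'[p][\rho] = \sem{Fp}(e[\rho]). \]
  For the second image we compute
  \begin{align*}
    \sem{\var\,q}(\sem{F\rho}d)
    &= \sem{\var(q[\rho])}d && \text{by \ref{E1}} \\
    &= v(d,R[F(p\rho)])\ (q[\rho]) && \text{since $d$ is a solution} \\
    &= v(e',R)[p\rho]\ (q[\rho]) && \text{by \ref{V1} for $p\rho : d \to e'$} \\
    &= \sem{\var\,q}(e[\rho]) && \text{by \eqref{eq:step}, restricted along $\rho$.} \qedhere
  \end{align*}
\end{proof}

\begin{theorem}[Induction principle relative to $F$]\label{thm:main}
  Let $F : \CC \to \CS$ have a listable system of variables.
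  Let $\CS^\bullet$ be a displayed model without context extensions over $F$, let $S_0$ be a section of $\CS^\dagger$, and let $v$ be a method for variables.
  Then $S_0$ extends uniquely to a relative section $S_\alpha$ such that
  \[ S_\alpha(\var\,x) = v(\alpha_\Gamma,R)\,x \]
  for every object $\Gamma$ and every variable $x$ of $\Gamma$ of sort $R$.
\end{theorem}
\begin{proof}
  The equation says that each $\alpha_\Gamma$ is a solution.
  Apply Lemma~\ref{lem:main} to the set of all variables of $\Gamma$.
  Part~\ref{a} gives a solution $\alpha_\Gamma$.
  Part~\ref{b} with $\rho = \id$ shows that there is no other.
  Part~\ref{b} with $d = \alpha_\Theta$ shows that $\alpha$ is natural.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{The empty context, renamings and cubes}

The four categories of~\cite{BKS21} are defined by universal properties of a common form.
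Let $\CK$ be a set of representable sort symbols.
A \defemph{$\CK$-algebra} is a category $\CC$ with a terminal object, a functor $F : \CC \to \CS$ preserving it, and a system of variables whose sorts are instances of symbols in $\CK$.
For these sorts, $\Var$ must be locally representable, and $\var$ must preserve context extensions: if $(p,q)$ is an extension by $\Var(R)$, then $(Fp,\var\,q)$ is an extension by $R$.%
\footnote{The internal formulation in~\cite{BKS21} says that every presheaf on the slice over $F\Gamma.R$ inverts the comparison map $\pair{Fp,\var\,q}$.
By the Yoneda lemma, this is the same condition.}
If $\II \in \CK$, there are two constants, which $\var$ sends to $0$ and $1$; otherwise there are none.
We write $\intv$ for $\var$ at the sort $\II$.

Morphisms of $\CK$-algebras are functors over $\CS$ with an action on variables, preserving this structure.
The $2$-cells are the natural isomorphisms over $\CS$ that are compatible with the actions on variables.
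The categories $\{\diamond\}$, $\Ren$, $\square$ and $\CA$ are the biinitial algebras for $\CK = \emptyset$, $\{\Tm\}$, $\{\II\}$ and $\{\Tm,\II\}$.
The next lemma, proved in Appendix~\ref{sec:proof-listable}, recovers the familiar description of their objects.

\begin{lemma}\label{lem:listable}
  The system of variables of a biinitial $\CK$-algebra is listable.
\end{lemma}

\begin{corollary}[The principles of~\cite{BKS21}]\label{cor:four}
  Let $\CS^\bullet$ be a displayed model without context extensions over $F : \CC \to \CS$, and let $S_0$ be a section of $\CS^\dagger$.
  Then $S_0$ extends to a relative section $S_\alpha$ in each of the following cases.
  Here $e$ ranges over the diagonal environments of the objects $\Gamma$, and $A$ over the types over $F\Gamma$.
  \begin{enumerate}
    \item $\CC = \{\diamond\}$.
    \item\label{case:ren} $\CC = \Ren$, and we are given elements
          \[ \var^\bullet(e,A) : (x : \Var(\Tm(A))) \to \Tm^\bullet(\sem{A}e, \var\,x) \]
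          at stage $\Gamma$, with $\var^\bullet(e,A)[\rho] = \var^\bullet(d,A[F\rho])$ whenever $\rho : d \to e$.
    \item\label{case:cube} $\CC = \square$, and we are given elements
          \[ \intv^\bullet(e) : (i : \Var(\II)) \to \II^\bullet(\intv\,i) \]
          at stage $\Gamma$ that send the endpoints to $0^\bullet$ and $1^\bullet$, with $\intv^\bullet(e)[\rho] = \intv^\bullet(d)$ whenever $\rho : d \to e$.
    \item $\CC = \CA$, and we are given both $\var^\bullet$ and $\intv^\bullet$ as in cases~\ref{case:ren} and~\ref{case:cube}.
  \end{enumerate}
  There is exactly one extension that satisfies, where applicable, the computation rules
  \[ S_\alpha(\var\,x) = \var^\bullet(\alpha_\Gamma,A)\,x \qquad\text{and}\qquad S_\alpha(\intv\,i) = \intv^\bullet(\alpha_\Gamma)\,i. \]
\end{corollary}
\begin{proof}
  Put $v(e,\Tm(A)) \triangleq \var^\bullet(e,A)$ and $v(e,\II) \triangleq \intv^\bullet(e)$ for the sorts in $\CK$.
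  The other sorts have no variables.
  Condition~\ref{V1} is assumed, and \ref{V2} holds because $\sem{0}e = 0^\bullet$ and $\sem{1}e = 1^\bullet$ by \ref{E3}.
  Apply Lemma~\ref{lem:listable} and Theorem~\ref{thm:main}.
\end{proof}

In~\cite{BKS21}, $\var^\bullet$ and $\intv^\bullet$ are global maps in presheaves over the displayed inserter.
That category has the pairs $(\Gamma,e)$ as objects and the $\rho : d \to e$ as morphisms.
The components of such global maps at $(\Gamma,e)$ supply the data above, and their naturality supplies the conditions on $\rho$.
For $\square$ the original statement only considers an $\intv^\bullet$ that is independent of $e$.
The variant with a hierarchy of universes, used there for normalization, is case~\ref{case:ren} with one sort $\Tm_i$ for each level.
The canonicity and normalization proofs of~\cite{BKS21} use only the actions of $S_\alpha$ and their computation rules, so they apply unchanged.

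\subsection{Weakenings}\label{sec:weakenings}

Consider the explicit category of renamings of~\cite{AK17}, for a theory whose only representable sort is $\Tm$.
Its objects are the contexts, its variables are de Bruijn indices, and its morphisms are lists of variables.
The empty context has no variables, and those of $\Gamma.A$ are the last one and the weakenings of those of $\Gamma$.
So the system is listable, and the listings mention no morphisms other than the projections $\Gamma.A \to \Gamma$.

Theorem~\ref{thm:main} therefore applies to every subcategory that contains all objects and all projections.
Examples are the injective renamings and the weakenings, that is, the order-preserving injective renamings.
Neither is a $\{\Tm\}$-algebra, because their morphisms cannot duplicate a variable.
The treatment of weakenings is left as future work in~\cite{BKS21}, where the suggested route is to find a universal property for that category.
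We obtain the induction principle without one.

\section{Future work}

Listability asks that every variable be a constant or come from a context extension.
This excludes cube categories with connections, where interval variables generate further elements.
It would be useful to have a version of the definition that allows operations on variables.

Our proof also uses that naturality is a family of equations between elements of sets.
For $\infty$-type theories~\cite{Uemura22} it is structure, and we have not investigated whether the argument can be adapted to show that the space of solutions is contractible.

\begin{thebibliography}{99}

\bibitem{AHS95}
T.~Altenkirch, M.~Hofmann and T.~Streicher.
Categorical reconstruction of a reduction free normalization proof.
In \emph{Category Theory and Computer Science}, pages 182--199, 1995.

\bibitem{AK17}
T.~Altenkirch and A.~Kaposi.
Normalisation by evaluation for type theory, in type theory.
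\emph{Logical Methods in Computer Science}, 13(4:1), 2017.

\bibitem{Bocquet25}
R.~Bocquet.
\emph{Relative induction principles for second-order generalized algebraic theories}.
PhD thesis, E\"otv\"os Lor\'and University, 2025.

\bibitem{BKS21}
R.~Bocquet, A.~Kaposi and C.~Sattler.
Relative induction principles for type theories.
arXiv:2102.11649, 2021.

\bibitem{BKS23}
R.~Bocquet, A.~Kaposi and C.~Sattler.
For the metatheory of type theory, internal sconing is enough.
In \emph{FSCD}, LIPIcs 260, 2023. arXiv:2302.05190.

\bibitem{Coquand19}
T.~Coquand.
Canonicity and normalization for dependent type theory.
\emph{Theoretical Computer Science}, 777:184--191, 2019.

\bibitem{Fiore02}
M.~Fiore.
Semantic analysis of normalisation by evaluation for typed lambda calculus.
In \emph{PPDP}, 2002.

\bibitem{Hofmann99}
M.~Hofmann.
Semantical analysis of higher-order abstract syntax.
In \emph{LICS}, 1999.

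\bibitem{KHS19}
A.~Kaposi, S.~Huber and C.~Sattler.
Gluing for type theory.
In \emph{FSCD}, 2019.

\bibitem{KKA19}
A.~Kaposi, A.~Kov\'acs and T.~Altenkirch.
Constructing quotient inductive-inductive types.
\emph{Proceedings of the ACM on Programming Languages}, 3(POPL), 2019.

\bibitem{KX24}
A.~Kaposi and S.~Xie.
Second-order generalised algebraic theories: signatures and first-order semantics.
In \emph{FSCD}, 2024.

\bibitem{KK20}
A.~Kov\'acs and A.~Kaposi.
Large and infinitary quotient inductive-inductive types.
In \emph{LICS}, 2020.

\bibitem{SS26}
R.~Sterbac and J.~Sterling.
Fuss-free cumulative universes: theory and practice.
arXiv:2607.11329, 2026.

\bibitem{SA21}
J.~Sterling and C.~Angiuli.
Normalization for cubical type theory.
In \emph{LICS}, 2021. arXiv:2101.11479.

\bibitem{Uemura22}
T.~Uemura.
Normalization and coherence for $\infty$-type theories.
arXiv:2212.11764, 2022.

\bibitem{Uemura23}
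T.~Uemura.
A general framework for the semantics of type theory.
\emph{Mathematical Structures in Computer Science}, 33(3), 2023.

\end{thebibliography}

\appendix

\section{Constructions and proofs}\label{sec:proofs}

\subsection{The glued model}\label{sec:proof-glue}

\begin{proof}[Verification of Construction~\ref{con:glue}]
  \emph{Contexts.}
  The singleton family over $\CS(F-,\diamond)$ is terminal in $\CP$.
  A morphism from $(\Delta',E')$ to the presheaf of triples~\eqref{eq:triples}, over a substitution $\pair{\sigma,a}$, has three components.
  The first is a morphism $s$ into $(\Delta,E)$ over $\sigma$.
  The second is forced to be $e' \mapsto a[e']$.
  The third is a function $(e' : E') \to K^\bullet(u^\dagger(s\,e'), a[e'])$, that is, a displayed element over $a$.
  This is the universal property of a context extension lying over $\Delta.R$.

  \emph{Arguments and terms.}
  We go through the declarations of $\Th$ in order.
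  For the telescopes $\Phi$ and terms $t$ formed from the declarations already treated, we prove two claims by simultaneous induction, for all $(\Delta,E)$.
  The first is that currying identifies the displayed arguments $u^\dagger$ over $u : \Phi$ with the functions $(e : E) \to \Phi^\bullet(u[e])$, and substitution with precomposition.
  The second is that the interpretation $t^\dagger$ of $t$ in $\CS^\dagger$ satisfies
  \begin{equation}\label{eq:pointwise}
    t^\dagger(u^\dagger)\,e = t^\bullet(u^\dagger e).
  \end{equation}

  For the first claim, consider an entry $f : [X]K(t)$ of $\Phi$.
  By iterating~\eqref{eq:triples}, and by the claims for $X$, the extension of $(\Delta,E)$ by $X$ has elements $(e,x,x^\bullet)$ with $x^\bullet : X^\bullet(x)$.
  We have $f[\pair{|e|,x}] = f[e]\,x$.
  So, by~\eqref{eq:pointwise} for $t$, a displayed element over $f$ sends $(e,x,x^\bullet)$ into $K^\bullet(t^\bullet, f[e]\,x)$.
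  Its curried form is a function $(e : E) \to ([X]K(t))^\bullet(f[e])$.
  A morphism $s$ acts on the extension by $(e,x,x^\bullet) \mapsto (s\,e,x,x^\bullet)$, hence on curried forms by precomposition.

  For the second claim there are four cases.
  \begin{itemize}
    \item For a variable, both sides are the same component of $u^\dagger e$.
    \item For an operation, use the definition of $o^\dagger$ and the claim for its arguments.
    \item An abstraction $\lambda x \mapsto t$ is interpreted by $t^\dagger$ over the extended context.
          By induction its value at $(e,x,x^\bullet)$ is $t^\bullet(u^\dagger e,x^\bullet)$, and currying gives the claim.
    \item An application $f\,t$ is interpreted by substituting $\pair{\id,t^\dagger}$ into $f^\dagger$.
          Its value at $e$ is $f^\dagger(e,t[e],t^\dagger e)$, which by induction is $f^\bullet(u^\dagger e)$ applied to $t^\bullet(u^\dagger e)$.
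  \end{itemize}

  \emph{Declarations.}
  By the two claims, the definition of the next sort $K^\dagger$ or operation $o^\dagger$ is well typed.
  Substitution in $K^\dagger$ is functorial, and $o^\dagger$ commutes with it, because it is precomposition.
  If the next declaration is an equation $t_1 = t_2$, then $t_1^\dagger = t_2^\dagger$ follows from \eqref{eq:pointwise} and $t_1^\bullet = t_2^\bullet$.

  \emph{The functor $Y$.}
  By the Yoneda lemma, a natural map $\CC(-,\Gamma) \to E$ has the form $\rho \mapsto e[\rho]$ for a unique $e$ at stage $\Gamma$.
  Since $|e[\rho]| = |e| \circ F\rho$, it lies over exactly one substitution, namely $|e|$.
  So the morphisms $Y\Gamma \to (\Delta,E)$ are the elements of $E$ at stage $\Gamma$.
  Taking $(\Delta,E) = Y\Gamma'$ shows that $Y$ is fully faithful.
  Likewise, evaluation at $\id_\Gamma$ is a natural bijection from the displayed elements of $\CS^\dagger$ over $Y\Gamma$ to those of $\CS^\bullet$ at stage $\Gamma$.
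  It preserves the operations because they are defined pointwise.
\end{proof}

\subsection{Biinitial algebras}\label{sec:proof-listable}

\begin{proof}[Proof of Lemma~\ref{lem:listable}]
  Let $\CC$ be a biinitial $\CK$-algebra.
  We define another algebra $\CC'$.
  Its objects are the pairs $(\Gamma,V)$, each given with a derivation that $\Gamma$ lists $V$.
  Its morphisms $(\Theta,W) \to (\Gamma,V)$ are the $\rho : \Theta \to \Gamma$ with $V[\rho] \subseteq W$.
  The variables of $(\Gamma,V)$ are the elements of $V$.

  Every listed set contains the constants, so the terminal object of $\CC$ with the set of constants is terminal in $\CC'$.
  Let $(p : \Gamma^+ \to \Gamma, q)$ be a context extension in $\CC$.
  Since $\var$ preserves it, $\Gamma^+$ lists $V[p] \cup \{q\}$.
  A map $\pair{\rho,x}$ sends this set into $W$ exactly when $V[\rho] \subseteq W$ and $x \in W$.
  So $(\Gamma^+, V[p] \cup \{q\})$ is a context extension of $(\Gamma,V)$.
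  Hence $\CC'$ is a $\CK$-algebra and the forgetful functor $U : \CC' \to \CC$ is a morphism.

  Biinitiality gives a morphism $H : \CC \to \CC'$ and a $2$-cell $\theta : \id \cong UH$.
  Fix $\Gamma$ and write $H\Gamma = (\Gamma_1,V)$.
  Every variable $x$ of $\Gamma$ equals $(UHx)[\theta_\Gamma]$, and $UHx \in V$.
  Thus $V[\theta_\Gamma]$ is the set of all variables of $\Gamma$.
  It remains to move the listing of $V$ along the isomorphism $\theta_\Gamma : \Gamma \to \Gamma_1$.
  If the listing is the base case, then $F\Gamma \cong F\Gamma_1$ is terminal and $V[\theta_\Gamma]$ is the set of constants.
  Otherwise, replace its last step $(p,q)$ by $(p\,\theta_\Gamma, q[\theta_\Gamma])$.
\end{proof}

\end{document}
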